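# Super-harmonicity and the radii of convergence of $p$-adic differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R_1\le\dots\le R_n$ be the radii of convergence of a differential equation of rank $n$ on a $p$-adic Berkovich curve, and let $H_i=R_1\cdots R_i$. Away from the skeleton, $\log H_i$ is known to be super-harmonic outside a locally finite set. We show that the exceptional set cannot be removed. For every prime $p$, the property fails for an explicit irreducible monic operator of order three with coefficients in $\mathbb Z_p[t]$. We also find the exact extent of the failure. The functions $\log H_1$ and $\log H_2$ are always super-harmonic. For $i\ge3$, the Laplacian of $\log H_i$ is at most $i-2$, and this value is attained.

*Keywords:* $p$-adic differential equation, convergence polygon, super-harmonic function, Liouville number.

*Mathematics Subject Classification:* 12H25, 14G22.

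---

**1.** We study the radii of convergence of the solutions of a linear differential equation over a $p$-adic field, viewed as functions on a Berkovich curve. They form the *convergence polygon* of the equation. The partial heights of the Newton polygon of a monic polynomial with analytic coefficients obey a maximum principle, and it is natural to expect the same of the convergence polygon. We settle this question. The expectation is correct for the first two partial heights and false for all the others.

**2.** Let $K$ be a complete, algebraically closed extension of $\mathbb Q_p$. Let $D$ be an open disc of radius $\rho_D<\infty$ in the Berkovich line over $K$. Let $M$ be a *differential module* of rank $n$ on $D$, that is, a vector bundle with connection. Its horizontal sections are called *solutions*.

Given $x\in D$, choose a point $a$ above $x$, rational over some complete extension of $K$. For $0<\rho\le\rho_D$, let $h(a,\rho)$ be the dimension of the space of solutions on the disc $|t-a|<\rho$. The radii $R_1(x)\le\dots\le R_n(x)\le\rho_D$ and the *partial heights* $H_i(x)$ are defined by
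$$
h(a,\rho)=\#\{k:R_k(x)\ge\rho\},\qquad H_i=R_1R_2\cdots R_i. \tag{1}
$$
The Laplacian $\Delta f(x)$ of a piecewise affine function $f$ is the sum of its slopes in the directions leaving $x$. One says that $f$ is *super-harmonic* if $\Delta f\le0$. The question is whether
$$
\Delta\log H_i(x)\le 0,\qquad x\in D,\quad 1\le i\le n. \tag{2}
$$

Nothing is lost by working on a disc. On a triangulated curve, the complement of the skeleton is a disjoint union of open discs. On each of these, the radii of [9] are constant multiples of those in (1).

**3.** The functions $\log R_k$ are continuous, piecewise affine, and controlled by a locally finite graph. Continuity of $R_1$ is due to Baldassarri [1], and the general result to Pulita [12], Poineau and Pulita [9] and Kedlaya [7].

Let $r(x)$ be the radius of the point $x$, and call the index $k$ *solvable at $x$* if $R_k(x)=r(x)$. Kedlaya proved (2) when $R_i(x)<r(x)$, in [6] 11.3.2. Pulita [12] proved it everywhere for $i=1$. For general $i$, he proved it outside a locally finite set of points at which some index is solvable, and left open what happens at those points.

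Poineau and Pulita [11] related the Laplacian at such a point to an index in de Rham cohomology (see also the survey [8]). Using the theory of Christol and Mebkhout [2], they obtained (2) under hypotheses that exclude Liouville numbers from the exponents. As far as we know, no example of failure has been given, and the unconditional estimate available at the exceptional points has been $\Delta\log H_i\le i-1$.

**4.** Our first result disproves (2). Put $\partial=d/dt$ and $\omega=|p|^{1/(p-1)}$. The *type* of $\lambda\in\mathbb Z_p$ is
$$
\tau(\lambda)=\liminf_{k\to+\infty}|k-\lambda|^{1/k}.
$$
Every real number strictly between $0$ and $1$ is a type (4.1).

**Failure Theorem.** *Let $\lambda\in\mathbb Z_p$ satisfy $0<\tau(\lambda)<1$. Let $\gamma\in\mathbb Z_p$ be non-zero, set $\rho_0=\omega^2/|\gamma|$ and $\rho_1=\tau(\lambda)\rho_0$, and suppose that $\rho_1>1$. The operator*
$$
L=\partial^3+t\,\partial^2+(1-\lambda)\,\partial-\gamma
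$$
*is irreducible over $K(t)$. The module it defines on the disc $|t|<\rho_0$ has radii*
$$
R_1=\omega/|t|,\qquad R_2=|t|,\qquad R_3=\max\{\rho_1,|t|\}
$$
*throughout the annulus $1<|t|<\rho_0$. In particular, $\Delta\log H_3=1$ at the boundary point of the disc $|t|\le\rho_1$.*

**5.** The second result gives the correct replacement for (2). It needs no hypothesis on exponents.

**Defect Theorem.**

1. *For every differential module of rank $n$ on $D$,*
$$
\Delta\log H_i(x)\le\max\{0,\,i-2\},\qquad x\in D,\quad 1\le i\le n.
$$
2. *For every $n\ge3$, there is a monic operator of order $n$ with polynomial coefficients, and a point $x$, such that $\Delta\log H_i(x)=i-2$ for $2\le i\le n$.*

Thus (2) holds for all equations of rank $n$ if and only if $n\le2$. It cannot be restored by attaching positive weights to the radii (4.5).

**6.** Section 1 collects the facts we need about radii, and section 2 proves the upper bound. The examples occupy sections 3 and 4.

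They start from a phenomenon going back to Clark [3]: at a regular singular point with a Liouville exponent, a power series solution may stop converging prematurely. This does not contradict (2), since the disc in question contains a singularity. We remove the singularity with the substitution $t\mapsto t+\partial$. It is implemented by the operator $\exp(\partial^2/2)$, which acts invertibly on the functions on any open disc of radius greater than $1$. So it preserves the numbers $h(a,\rho)$ for $\rho>1$, while turning our singular operators into monic ones.

**7.** In section 5, we show that the failure is a general consequence of excess cohomology. Let $x$ be the boundary point of a closed disc $B\subset D$, with radius in $|K^\times|$. Let $H^1(B^\dagger,M)$ be the overconvergent de Rham cohomology of $M$ on $B$. Let $Z_x(M)$ be the subspace of classes that vanish on every residue disc of $B$. Write $H(M)$ for the product of all the radii of $M$.

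**Extension Theorem.** *As $M'$ ranges over the extensions of trivial modules by $M$, defined on open discs containing $B$,*
$$
\sup_{M'}\ \Delta\log H(M')(x)=\Delta\log H(M)(x)+\dim Z_x(M).
$$
*If $H^1(B^\dagger,M)$ has infinite dimension, some such $M'$ violates* (2) *at a point of $B$.*

### Background and notation

The letter $\Omega$ denotes a complete, algebraically closed extension of $K$, enlarged as necessary. For $a\in\Omega$, we write $D(a,\rho)$ for the open disc and $\mathcal O(a,\rho)$ for its ring of analytic functions over $\Omega$. This ring carries the Gauss norms $|\cdot|_{a,r}$, $r<\rho$. If $a$ lies above $x$, we put $R_k(a)=R_k(x)$. We use the estimates $|k!|\ge\omega^k$ and $|k!|^{1/k}\to\omega$.

For $c\in K$ and $r>0$, let $x_{c,r}$ be the point given by $|\cdot|_{c,r}$. The radius of an arbitrary point is $r(x)=\inf_{c\in K}|t-c|(x)$.

Let $x=x_{c,\rho}$ be of type 2, so that $\rho\in|K^\times|$. There is one *outward* direction at $x$, denoted $\infty$. There is one *inward* direction $b$ for each residue disc $D_b=D(c_b,\rho)$, where $c_b\in K$ and $|c_b-c|\le\rho$. The slope $\operatorname{sl}_\infty f(x)$ is the derivative of $f(x_{c,r})$ with respect to $\log r$, as $r$ increases from $\rho$. The slope $\operatorname{sl}_bf(x)$ is the derivative of $f(x_{c_b,r})$ with respect to $-\log r$, as $r$ decreases from $\rho$. So
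$$
\Delta f(x)=\operatorname{sl}_\infty f(x)+\sum_b\operatorname{sl}_bf(x).
$$

A monic operator $L\in K[t][\partial]$ defines a differential module $M_L$ on the affine line, whose solutions on a disc are those of $Ly=0$. Submodules and quotients of differential modules are again vector bundles. On a connected domain, linearly independent solutions are independent in every fibre.

## 1. Radii and their slopes

This section states the results that we take from the literature, and draws some first conclusions. Throughout, $M$ has rank $n$ on $D$.

**1.1.** Discs of radius greater than $|a-a'|$ centred at $a$ and at $a'$ coincide. By (1), therefore,
$$
\max\{R_k(a),|a-a'|\}=\max\{R_k(a'),|a-a'|\},\qquad a,a'\in D(\Omega). \tag{1.1.1}
$$
In particular,
$$
\max\{R_k(x_{c,r}),r\}=\max\{R_k(c),r\},\qquad c\in D(K),\quad r<\rho_D. \tag{1.1.2}
$$

By (1.1.1), $R_k$ is constant on $D(a,R_k(a))$. So, if $R_k(x)>r(x)$, then $R_k$ is constant near $x$.

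On restriction to an open subdisc $D'$, the function $R_k$ is replaced by $\min\{R_k,\rho_{D'}\}$. Either this equals $R_k$ on $D'$, or both functions are constant there. Restriction therefore changes no slope.

**1.2.** Let $N$ be a differential module on an open subset $V$ of the line, and let $x=x_{c,r}\in V$. If $a$ lies above $x$, the whole disc $D(a,r)$ lies above $x$. Applying (1) for $\rho\le r$ defines the *spectral radii* $S_k(x,N)\le r$. They are the subsidiary radii of [6], by [6] 11.9.2. For the module $M$,
$$
S_k(x)=\min\{R_k(x),r(x)\}.
$$

We use the following results.

**(1.2.1)** *Finiteness* ([12], [9]). The functions $\log R_k$ are continuous on $D$, piecewise affine on segments, and locally constant outside a locally finite graph. The functions $\log S_k(x_{c,r},N)$ are continuous and piecewise affine in $\log r$, on any segment contained in $V$.

**(1.2.2)** *Additivity* ([6] §9.8). If $N'$ is a submodule of $N$, the multiset of spectral radii of $N$ is the union of those of $N'$ and $N/N'$.

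**(1.2.3)** *Dwork's transfer theorem* ([6] §9.6). If $x$ lies in the disc $|t-c|\le r$, where $c\in D(K)$ and $r<\rho_D$, then $R_1(x)\ge R_1(x_{c,r})$.

**(1.2.4)** *Small radii* ([6] 11.3.2). If $x$ has type 2 and $R_i(x)<r(x)$, then $\Delta\log H_i(x)\le0$.

**(1.2.5)** *Integrality* ([6] 11.3.2). Suppose that $d=n$, or that $S_d<S_{d+1}$ along an open segment of points $x_{c,r}$. The slopes of $\log(S_1\cdots S_d)$ on the segment are then integers.

**(1.2.6)** *Splitting on a disc* ([6] §12.4). Let $d<n$ and $\rho<\rho'<\rho_D$. Suppose that, at the points $x_{c,r}$ with $\rho<r\le\rho'$, the product $S_1\cdots S_d$ is constant and $S_d<S_{d+1}$. Then $M$ has a direct summand over $D(c,\rho')$ whose spectral radii at $x_{c,r}$ are $S_{d+1},\dots,S_n$, for $r$ close to $\rho'$.

**(1.2.7)** *The Dwork–Robba theorem* ([5] §4; see [10] for this formulation). Let $x$ have type 2, and let $m$ be the number of indices with $S_k(x)=r(x)$. On some neighbourhood of $x$, the module $M$ has a submodule of rank $m$ whose spectral radii at $x$ all equal $r(x)$.

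**1.3.** The slopes of a solvable radius are restricted as follows.

**Lemma.** *Let $x=x_{c,\rho}$ have type 2, and let $k$ be solvable at $x$.*

1. *For $r\ge\rho$, we have $R_k(x_{c,r})=S_k(x_{c,r})\le r$. Hence $\operatorname{sl}_\infty\log R_k(x)\le1$.*
2. *For each inward direction $b$, either $R_k=\rho$ throughout $D_b$, or $\operatorname{sl}_b\log R_k(x)\le-1$.*

*In particular, $\Delta\log R_k(x)\le1$.*

*Proof.* By (1.1.2), $R_k(c')\le\rho$ for every $c'\in K$ with $|c'-c|\le\rho$. A second application of (1.1.2) gives (1).

If $R_k(c_b)=\rho$, then $R_k=\rho$ on $D_b$, by 1.1. Otherwise, (1.1.2) gives $R_k(x_{c_b,r})\le r$ for $R_k(c_b)\le r\le\rho$. Equality holds at $r=\rho$, so the slope is at most $-1$. $\square$

**1.4.** To bound the Laplacian, it is enough to treat points of type 2. Near a point of type 1, all the radii are constant.

Let $x$ have type 3 or 4. Choose $\Omega$ so that $r(x)\in|\Omega^\times|$ and some $a\in\Omega$ lies above $x$. The point $x'=x_{a,r(x)}$ of the line over $\Omega$ has type 2. By definition, the radii over $\Omega$ are the pull-backs of those over $K$.

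The outward segment at $x'$ projects isometrically to the outward segment at $x$. If $x=x_{c,r}$ has type 3, the same holds for the segments directed towards $c$. Every other residue disc at $x'$ projects to the point $x$, and contributes slope zero. Thus $\Delta\log R_k(x')=\Delta\log R_k(x)$.

## 2. The upper bound

We prove part (1) of the Defect Theorem. Fix a point $x=x_{c,\rho}\in D$ of type 2. Let $u$ be the number of indices with $R_k(x)<\rho$, and let $s$ be the number of solvable indices. Abbreviate $\delta_k=\Delta\log R_k(x)$.

**2.1.** We first improve 1.3 Lemma for the least solvable index. The gluing in the proof follows the method of [10].

**Proposition.** *If $s\ge1$, then $\delta_{u+1}\le0$.*

*Proof.* If $R_{u+1}$ is not identically $\rho$ on some residue disc, the assertion follows from 1.3 Lemma. So assume that $R_{u+1}=\rho$ on every $D_b$. The inward slopes then vanish, and we have to show that
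$$
R_{u+1}(x_{c,r})\le\rho \tag{2.1.1}
$$
for $r$ slightly greater than $\rho$. If $u=0$, this is (1.2.3).

Suppose $u\ge1$, and put $m=n-u$. Let $M''$ be the submodule of rank $m$ given by (1.2.7). We may take its domain to be
$$
V=D'\smallsetminus(B_1\cup\dots\cup B_l).
$$
Here $D'=D(c,\rho')$ with $\rho'>\rho$, and the $B_j$ are closed discs lying in distinct residue discs $D_j$ at $x$. By (1.2.2), the spectral radii of $M/M''$ at $x$ are all less than $\rho$.

The quotient $M/M''$ has no non-zero solution on the annulus $C_j=D_j\smallsetminus B_j$. Indeed, such a solution would give $S_u(y,M/M'')=r(y)$ at every point $y$ of the skeleton of $C_j$. Letting $y$ tend to $x$, we would contradict (1.2.1).

Our assumption gives $m$ independent solutions of $M$ on $D_j$. They span a submodule $N_j$ of rank $m$ over $D_j$. Their images in $M/M''$ over $C_j$ vanish, so $N_j$ and $M''$ agree on $C_j=D_j\cap V$. Hence $M''$ and the $N_j$ glue to a submodule $N$ of $M$, of rank $m$, over the whole disc $D'$.

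Let $y=x_{c,r}$, with $r$ slightly greater than $\rho$. By continuity, every spectral radius of $M/N$ at $y$ is less than every spectral radius of $N$. Using 1.3 Lemma (1), then (1.2.2) and (1.2.3), we obtain
$$
R_{u+1}(y,M)=S_{u+1}(y,M)=S_1(y,N)\le R_1(y,N)\le R_1(x,N).
$$
Solutions of $N$ are solutions of $M$, and $N$ has rank $n-u$. Therefore $R_1(x,N)\le R_{u+1}(x,M)=\rho$. This proves (2.1.1). $\square$

**2.2.** When $u=0$, we can gain one more unit.

**Proposition.** *If $u=0$, then $\delta_1+\dots+\delta_i\le\max\{0,i-2\}$ for $1\le i\le s$.*

*Proof.* By (1.2.3), all the radii are at least $\rho$ on every $D_b$. By 1.3 Lemma (2), the inward slopes of $\log R_k$ vanish for $k\le s$. So $\delta_k$ is the outward slope of $\log R_k$, which is also that of $\log S_k$. These $s$ radii agree at $x$, whence
$$
\delta_1\le\delta_2\le\dots\le\delta_s\le1.
$$
Moreover, $\delta_1\le0$ by 2.1 Proposition. Let $d\le s$ be the greatest index with $\delta_d=\delta_1$.

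If $d<n$, then $S_d<S_{d+1}$ at $x_{c,r}$, for $r$ slightly greater than $\rho$. For $d<s$, this is the definition of $d$. For $d=s$, it holds because $S_d\le\rho$ while $S_{s+1}=r$.

Suppose that $\delta_1<0$. By (1.2.5), $d\delta_1$ is an integer, so $d\delta_1\le-1$. The sum $\delta_1+\dots+\delta_i$ is negative if $i\le d$. If $i>d$, it is at most $-1+(i-d)\le i-2$.

Suppose that $\delta_1=0$. It is enough to show that $d=s$, so assume $d<s$. By (1.2.6), the module $M$ has a summand $M_2$ of rank $n-d$ on a disc $D(c,\rho')$, $\rho'>\rho$, such that
$$
S_1(y,M_2)=S_{d+1}(y,M)>\rho
$$
at some point $y=x_{c,r}$ with $\rho<r<\rho'$. By (1.2.3), $R_1(x,M_2)>\rho$. It follows that $R_{d+1}(x,M)>\rho$, which is impossible since $d+1$ is solvable. $\square$

**2.3.** We assemble the estimates.

**Theorem.** *For every $x\in D$ and $1\le i\le n$, we have $\Delta\log H_i(x)\le\max\{0,i-2\}$.*

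*Proof.* By 1.4, we may assume that $x$ has type 2. If $k>u+s$, then $\delta_k=0$ by 1.1. We may therefore assume $i\le u+s$.

If $i\le u$, the result follows from (1.2.4). If $u=0$, it is 2.2 Proposition. There remains the case $1\le u<i$. Here (1.2.4), 2.1 Proposition and 1.3 Lemma give
$$
\Delta\log H_i(x)=\Delta\log H_u(x)+\delta_{u+1}+\sum_{k=u+2}^i\delta_k\le i-u-1\le i-2.\qquad\square
$$

## 3. Removing a singular point

We describe a transformation of differential operators that leaves the large radii of convergence unchanged. For any non-zero $P\in K[t][\partial]$, monic or not, put
$$
h_P(a,\rho)=\dim_\Omega\ker\big(P:\mathcal O(a,\rho)\to\mathcal O(a,\rho)\big).
$$

**3.1.** The assignment $t\mapsto t+\partial$, $\partial\mapsto\partial$ defines one of the elementary automorphisms of the Weyl algebra $K[t][\partial]$ ([4]). We denote it by $P\mapsto P^\sharp$. Formally, it is conjugation by the classical Gauss–Weierstrass operator $\exp(\partial^2/2)$.

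**Proposition.** *Let $a\in\Omega$ and $\rho>1$. The series $G=\exp(\partial^2/2)$ defines a linear automorphism of $\mathcal O(a,\rho)$, and $GP=P^\sharp G$ for all $P$. Consequently,*
$$
h_{P^\sharp}(a,\rho)=h_P(a,\rho),\qquad\rho>1. \tag{3.1.1}
$$

*Proof.* We have
$$
\exp(\pm\partial^2/2)=\sum_{k\ge0}(\pm1)^k\,m_k\,\frac{\partial^{2k}}{(2k)!},\qquad m_k=\frac{(2k)!}{2^k\,k!}=1\cdot3\cdots(2k-1)\in\mathbb Z.
$$
The operator $\partial^j/j!$ has norm at most $r^{-j}$ for $|\cdot|_{a,r}$. So both series converge in operator norm whenever $1<r<\rho$. They define mutually inverse endomorphisms of $\mathcal O(a,\rho)$, commuting with $\partial$.

The relation $[\partial^j,t]=j\partial^{j-1}$ gives $[G,t]=\partial G$, that is, $Gt=(t+\partial)G$. The result follows. $\square$

**3.2.** In our applications, $P^\sharp$ has order one greater than $P$. The additional radius is easy to find.

**Lemma.** *Let $L=\partial^n+\sum_{j<n}c_j(t)\partial^j$. Suppose that the $c_j$ are polynomials of degree at most $1$, with coefficients of absolute value at most $1$, and that $c_{n-1}=t+c$. For $a\in D(\Omega)$ with $|a|>1$, where $\rho_D\ge1$, we have $R_1(a,M_L)=\omega/|a|$.*

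*Proof.* Let $y$ be a formal solution at $a$. Differentiating the equation $k$ times gives
$$
y^{(n+k)}(a)=-\sum_{j<n}\big(c_j(a)\,y^{(j+k)}(a)+k\,c_j'\,y^{(j+k-1)}(a)\big).
$$
The coefficients on the right have absolute value at most $|a|$. By induction, $|y^{(k)}(a)|\le C|a|^k$ for a constant $C$. Hence $R_1(a)\ge\omega/|a|$.

Put $z=t-a$. The Wronskian of a basis of solutions is a non-zero multiple of
$$
\exp\big(-(a+c)z\big)\,\exp(-z^2/2).
$$
The first factor has radius of convergence $\omega/|a|<\omega$. The second factor and its inverse converge for $|z|<\omega$, since the $m_k$ are integers. So the Wronskian has radius exactly $\omega/|a|$, and $R_1(a)\le\omega/|a|$. $\square$

## 4. Liouville exponents

We prove the Failure Theorem and part (2) of the Defect Theorem. The computations of this section do not depend on the results quoted in 1.2.

**4.1.** We need two arithmetic facts, of a kind familiar from [3] and [6] Chapter 13. Let $v$ be the valuation on $\mathbb Q_p$ with $v(p)=1$. An integer has type $1$, so the condition $\tau(\lambda)<1$ implies $\lambda\notin\mathbb Z$.

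**Lemma 1.** *Let $0<\tau<1$, and let $N$ be a positive integer prime to $p$. There exists $\lambda\in\mathbb Z_p$ such that, for every residue class $j$ modulo $N$,*
$$
\liminf_{k\to+\infty,\ k\equiv j}|k-\lambda|^{1/k}=\tau.
$$

*Proof.* Write $\tau=|p|^\kappa$. We define positive integers $k_1<k_2<\cdots$, and put $e_\nu=\lceil\kappa k_\nu\rceil$. Take $k_1$ so large that $\kappa p^{e_1}\ge1$, and set
$$
k_{\nu+1}=k_\nu+q_\nu p^{e_\nu}.
$$
Here $q_\nu\in[1,pN]$ is an integer prime to $p$, chosen so that $k_{\nu+1}\equiv\nu+1\pmod N$.

The $e_\nu$ increase strictly, and $e_{\nu+1}-e_\nu\to\infty$. So the $k_\nu$ converge to some $\lambda\in\mathbb Z_p$, with $v(\lambda-k_\nu)=e_\nu$. Thus $v(\lambda-k_\nu)/k_\nu\to\kappa$, and the $k_\nu$ meet each class modulo $N$ infinitely often.

Let $k_\nu<k<k_{\nu+1}$. Then $v(k_{\nu+1}-k)\le e_\nu+\log_p(pN)$, which is less than $e_{\nu+1}$ when $\nu$ is large. In that case,
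$$
v(\lambda-k)=v(k_{\nu+1}-k)\le\kappa k+1+\log_p(pN).
$$
The lemma follows. $\square$

**Lemma 2.** *If $\lambda\in\mathbb Z_p$ and $0<\tau(\lambda)<1$, then*
$$
\liminf_{k\to\infty}\big|(1-\lambda)(2-\lambda)\cdots(k-\lambda)\big|^{1/k}=\omega\,\tau(\lambda).
$$

*Proof.* The valuation of the product is $\sum_{l\ge1}n_l$, where $n_l$ counts the integers $j\in[1,k]$ with $j\equiv\lambda\pmod{p^l}$. Put $\mu_k=\max_{1\le j\le k}v(j-\lambda)$.

If $p^l\le k$, then $n_l$ differs from $k/p^l$ by at most $1$. If $p^l>k$, then $n_l$ is $1$ for $l\le\mu_k$ and $0$ otherwise. The valuation is therefore
$$
\frac k{p-1}+\mu_k+O(\log k).
$$
Finally, $\limsup\mu_k/k=\limsup v(k-\lambda)/k$. $\square$

**4.2.** Take $\lambda,\gamma,\rho_0,\rho_1$ as in the Failure Theorem. We consider the operator of Bessel type
$$
P=A-\gamma,\qquad A=\partial\,(t\partial-\lambda)=t\partial^2+(1-\lambda)\partial.
$$

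**Proposition.** *Let $a\in\Omega$ satisfy $0<|a|<\rho_0$. Then*
$$
h_P(a,\rho)=\begin{cases}2,&\rho\le|a|,\\ 1,&|a|<\rho\le\rho_1,\\ 0,&\rho>\max\{\rho_1,|a|\}.\end{cases}
$$

*Proof.* If $\rho>|a|$, then $D(a,\rho)=D(0,\rho)$. A series $\sum y_kt^k$ is killed by $P$ exactly when $k(k-\lambda)y_k=\gamma y_{k-1}$ for all $k\ge1$. So the formal solutions at $0$ are the multiples of
$$
\sum_{k\ge0}\frac{\gamma^kt^k}{k!\,(1-\lambda)\cdots(k-\lambda)}.
$$
By 4.1 Lemma 2, this series has radius $\omega^2\tau(\lambda)/|\gamma|=\rho_1$. This settles the last two cases.

As $P$ has order two, it remains to find two independent solutions on $D(a,|a|)$. Put $z=(t-a)/a$ and $w=(1+z)^\lambda$, a unit of $\mathbb Z_p[[z]]$. The kernel of $A$ on $\Omega[[z]]$ has basis $1,w$.

Write $\theta=t\partial$. We have $\theta\partial=\partial(\theta-1)$ and $w\theta w^{-1}=\theta-\lambda$. Hence, as operators,
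$$
A^k=\partial^k\,(\theta-\lambda)(\theta-\lambda-1)\cdots(\theta-\lambda-k+1)=\partial^k\,t^k\,w\,\partial^k\,w^{-1}.
$$
Let $I$ be formal integration with respect to $t$, starting from $a$, and set
$$
J_k=w\,I^k\,w^{-1}t^{-k}\,I^k.
$$
Then $y=J_kf$ solves $A^ky=f$ and is divisible by $z^{2k}$. It is the only such solution, because $A^k$ has order $2k$ and is non-singular at $a$.

The operator $J_1$ raises the order of vanishing by at least two. So $J_1^kf$ has the same two properties, and $J_k=J_1^k$. For $f\in\{1,w\}$, the formal series
$$
y_f=\sum_{k\ge0}\gamma^kJ_kf
$$
therefore satisfies $Ay_f=\gamma y_f$ and $y_f\equiv f\pmod{z^2}$. Since $\lambda\ne0$, the two series $y_f$ are independent.

We estimate their coefficients. For $l\ge k\ge1$,
$$
I^kz^{l-k}=\frac{a^kz^l}{k!\binom lk},\qquad v\left(\tbinom lk\right)\le\log_pl.
$$
Put $\beta_l=|p|^{-\log_pl}$, an increasing function of $l$ of polynomial growth. The series $f$, $w^{\pm1}$ and $(t/a)^{-k}$ lie in $\mathbb Z_p[[z]]$.

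The coefficient of $z^l$ in $w^{-1}t^{-k}I^kf$ thus has absolute value at most $\omega^{-k}\beta_l$. That of $z^l$ in $\gamma^kJ_kf$ has absolute value at most
$$
|\gamma a|^k\,\omega^{-2k}\beta_l^2=(|a|/\rho_0)^k\beta_l^2\le\beta_l^2.
$$
So $y_f$ converges for $|z|<1$, as required. $\square$

**4.3.** We now prove the Failure Theorem. The transform of $P$ is
$$
P^\sharp=(t+\partial)\partial^2+(1-\lambda)\partial-\gamma=L.
$$
Let $1<|a|<\rho_0$. By (3.1.1), the values of $h_L(a,\rho)$ for $\rho>1$ are those in 4.2 Proposition. From (1), we read off
$$
R_2(a)=|a|,\qquad R_3(a)=\max\{\rho_1,|a|\}.
$$
By 3.2 Lemma, $R_1(a)=\omega/|a|$. Thus $H_3=\omega\max\{\rho_1,|t|\}$ on the annulus.

At $x_{0,\rho_1}$, the function $\log H_3$ has outward slope $1$, and slope $0$ in every other direction. Its Laplacian is $1$. Only the following point remains.

**Lemma.** *The operator $L$ is irreducible over $K(t)$.*

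*Proof.* Suppose not. Since $L$ has order three, either $L$ or its adjoint
$$
L^*=-\partial^3+t\partial^2+(1+\lambda)\partial-\gamma
$$
has a right factor $\partial-g$, with $g\in K(t)$.

Both operators have a basis of power series solutions at each $t_0\in K$. So $\partial-g$ has a non-zero solution in $K((t-t_0))$. Hence $g$ has only simple poles in $K$, with integer residues. The coefficient $c$ of $t^{-1}$ in its expansion at infinity is the sum of these residues, and so lies in $\mathbb Z$.

Put $\epsilon=1$ in the case of $L$, and $\epsilon=-1$ in the case of $L^*$. Then
$$
\epsilon(g''+3gg'+g^3)+t(g'+g^2)+(1-\epsilon\lambda)g-\gamma=0.
$$
We compare degrees at infinity. If $\deg g\ge2$, the term $g^3$ dominates all others. If $\deg g=0$, the term $tg^2$ does. If $\deg g<0$, the term $\gamma$ does. So $\deg g=1$.

The terms of degrees three and two now give $g=-\epsilon t+ct^{-1}+O(t^{-2})$. The term of degree one gives $\epsilon(c+1)+\lambda=0$. This is impossible, since $\lambda\notin\mathbb Z$. $\square$

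**4.4.** We turn to part (2) of the Defect Theorem. Let $n\ge3$. Choose an integer $N\ge n-2$ prime to $p$, and a primitive $N$-th root of unity $\zeta\in K$. Take $\tau$ and $\lambda$ as in 4.1 Lemma 1. Choose a non-zero $\gamma\in\mathbb Z_p$ so small that, on putting $\rho_0=\omega/|\gamma|$ and $\rho_1=\tau\rho_0$, we have $\rho_1>1$. Set
$$
Q=\prod_{j=1}^{n-2}(\partial-\zeta^j\gamma),\qquad L_n=Q\,(\partial^2+t\partial-\lambda).
$$

**Theorem.** *The module defined by $L_n$ on $D(0,\rho_0)$ has radii*
$$
R_1=\omega/|t|,\qquad R_2=|t|,\qquad R_3=\dots=R_n=\max\{\rho_1,|t|\}
$$
*on the annulus $1<|t|<\rho_0$. Hence $\Delta\log H_i(x_{0,\rho_1})=i-2$ for $2\le i\le n$.*

*Proof.* We have $L_n=P^\sharp$, where now $P=Q\,(t\partial-\lambda)$. Let $1<|a|<\rho_0$ and $\rho\le\rho_0$. The kernel of $Q$ on $\mathcal O(a,\rho)$ has basis $\exp(\zeta^j\gamma t)$, $1\le j\le n-2$.

Suppose $\rho\le|a|$. With $w$ as in 4.2, both $t$ and $w$ are units of $\mathcal O(a,\rho)$, and $t\partial-\lambda=tw\,\partial\,w^{-1}$. This operator is surjective, with kernel of dimension one. So $h_P(a,\rho)=n-1$.

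Suppose $\rho>|a|$, so that $D(a,\rho)=D(0,\rho)$. The operator $t\partial-\lambda$ is bijective on $\Omega[[t]]$. The inverse image of $\sum_jc_j\exp(\zeta^j\gamma t)$ is
$$
\sum_{k\ge0}\frac{u_k\gamma^kt^k}{k!\,(k-\lambda)},\qquad u_k=\sum_jc_j\zeta^{jk}.
$$
The sequence $u_k$ is periodic modulo $N$. If the $c_j$ are not all zero, it is not identically zero, since the $\zeta^j$ are distinct. By the choice of $\lambda$, the series then has radius exactly $\tau\omega/|\gamma|=\rho_1$. So $h_P(a,\rho)$ is $n-2$ if $\rho\le\rho_1$, and $0$ otherwise.

The values of $R_2,\dots,R_n$ now follow from (3.1.1). The operator $L_n$ satisfies the hypotheses of 3.2 Lemma, which gives $R_1$. $\square$

Together with 2.3 Theorem, this proves the Defect Theorem.

**4.5.** We can now say which weighted products of the radii are always super-harmonic.

**Corollary.** *Let $n\ge2$ and $w_1,\dots,w_n\ge0$. The function $\sum_kw_k\log R_k$ is super-harmonic for every module of rank $n$ on every disc if and only if $w_1\ge w_2$ and $w_k=0$ for $k\ge3$.*

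*Proof.* Under these conditions, the function is $(w_1-w_2)\log H_1+w_2\log H_2$, and 2.3 Theorem applies.

Conversely, if $n\ge3$, the module of 4.4 gives Laplacian $\sum_{k\ge3}w_k$. So these weights vanish.

Take $\beta\in K$ with $|\beta|>1$. On a disc of radius greater than $|\beta|$ about $0$, form the direct sum of $M_{\partial+t}$, $M_{\partial-\beta}$ and a trivial module of rank $n-2$. Near $x_{0,|\beta|}$, 3.2 Lemma gives
$$
R_1=\omega/\max\{|t|,|\beta|\},\qquad R_2=\omega/\min\{|t|,|\beta|\}.
$$
The Laplacian at that point is $w_2-w_1$. $\square$

**Remark.** By 4.1 Lemma 1, any real number $\rho_1>1$ can occur in the Failure Theorem. Take $K=\mathbb C_p$ and $\rho_1\notin|K^\times|$. We obtain a monic operator over $\mathbb Z_p[t]$ whose convergence polygon changes slope at a point of type 3. So the polygon cannot always be made affine on the edges of a skeleton whose vertices have type 2.

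## 5. Extensions and cohomology

The module of 4.4 is an extension of a trivial module by one of rank two. We examine such extensions in general. Fix a point $x=x_{c,\rho}\in D$ of type 2, and let $B$ be the disc $|t-c|\le\rho$.

**5.1.** For an open disc $U\subset D$, let $H^0(U,M)$ and $H^1(U,M)$ be the kernel and cokernel of $\nabla_\partial$ on $M(U)$. Let $H^j(B^\dagger,M)$ be their direct limit over the open discs containing $B$. Thus
$$
Z_x(M)=\ker\Big(H^1(B^\dagger,M)\to\prod_bH^1(D_b,M)\Big).
$$
Write $S(M)=S_1\cdots S_n$. The following comparison also underlies the index formulas of [11].

**Lemma.** *At the point $x$, we have*
$$
\begin{aligned}
\operatorname{sl}_b\log H(M)&=\operatorname{sl}_b\log S(M)+\dim H^0(D_b,M),\\
\operatorname{sl}_\infty\log H(M)&=\operatorname{sl}_\infty\log S(M)-\dim H^0(B^\dagger,M).
\end{aligned}
$$

*Proof.* Consider the points $x_{c_b,r}$, with $r$ slightly less than $\rho$. If $R_k(c_b)<\rho$, then $R_k=S_k$ at these points, by (1.1.2). If $R_k(c_b)\ge\rho$, then $R_k$ is constant while $S_k=r$, so $\log S_k$ has slope $-1$. There are $\dim H^0(D_b,M)$ indices of the second kind.

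Now consider the points $x_{c,r}$, with $r$ slightly greater than $\rho$. If $R_k(c)\le\rho$, then $R_k=S_k$. Otherwise, $R_k$ is constant and $\log S_k$ has slope $1$. There are $\dim H^0(B^\dagger,M)$ such indices. $\square$

**5.2.** Let $D'\subset D$ be an open disc containing $B$, and let $e=(e_1,\dots,e_l)$ be a family of elements of $M(D')$. Let $M_e=M\oplus\mathcal O^l$, with connection
$$
\nabla_\partial(m,f)=\Big(\nabla_\partial m+\sum_jf_je_j,\ \partial f\Big).
$$
An open disc has no higher coherent cohomology, so every extension of $\mathcal O^l$ by $M$ on $D'$ has this form.

Let $E$ be the span of the $e_j$ in $H^1(B^\dagger,M)$, and let $E_b$ be its image in $H^1(D_b,M)$.

**Proposition.** *At the point $x$, we have*
$$
\begin{aligned}
\operatorname{sl}_b\log H(M_e)&=\operatorname{sl}_b\log H(M)-\dim E_b,\\
\operatorname{sl}_\infty\log H(M_e)&=\operatorname{sl}_\infty\log H(M)+\dim E.
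\end{aligned}
$$

*Proof.* A pair $(m,f)$ is a solution of $M_e$ exactly when $f$ is constant and $\nabla_\partial m=-\sum f_je_j$. Hence
$$
\dim H^0(D_b,M_e)=\dim H^0(D_b,M)+l-\dim E_b,
$$
and likewise for $B^\dagger$ and $E$.

By (1.2.2), $S(M_e)(y)=S(M)(y)\,r(y)^l$. So passing from $M$ to $M_e$ changes each inward slope of $\log S$ by $-l$, and the outward slope by $l$. Now apply 5.1 Lemma. $\square$

**5.3.** We prove the Extension Theorem. By (1.2.1) and 5.2 Proposition, $E_b=0$ for all but finitely many $b$, and
$$
\Delta\log H(M_e)(x)=\Delta\log H(M)(x)+\dim E-\sum_b\dim E_b. \tag{5.3.1}
$$
The kernel of $E\to\bigoplus_bE_b$ is $E\cap Z_x(M)$. Therefore
$$
\dim E-\sum_b\dim E_b\le\dim\big(E\cap Z_x(M)\big),
$$
with equality when $E\subset Z_x(M)$. Any finite-dimensional subspace of $H^1(B^\dagger,M)$ arises as $E$, for $D'$ small enough. This proves the first assertion.

By (1.2.1), the function $\log H(M_e)$ on $B$ is locally constant outside a finite tree. When we add its Laplacians over $B$, the two ends of each affine edge make opposite contributions. Only the outward slope at $x$ survives:
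$$
\sum_{y\in B}\Delta\log H(M_e)(y)=\operatorname{sl}_\infty\log H(M)(x)+\dim E.
$$
If $H^1(B^\dagger,M)$ has infinite dimension, we can choose $E$ to make the right side positive. Some term on the left is then positive, and the theorem is proved. $\square$

**5.4. Example.** Let $\lambda\in\mathbb Z_p$ have type less than $1$, the value $0$ now being allowed. Let $M$ be the module defined by $\partial^2+t\partial-\lambda$. Let $B$ be the disc $|t|\le|\beta|$, where $\beta\in K$ and $|\beta|>1$.

By 3.1 Proposition, $H^1(B^\dagger,M)$ is isomorphic to the cokernel of $t\partial-\lambda$ on the overconvergent functions on $B$. This is the standard example of an operator without an index (cf. [13]). To see it directly, choose $\eta<1$ such that $|k-\lambda|\le\eta^k$ for infinitely many positive integers $k$. Divide these integers into infinitely many disjoint infinite sets $T$. The series
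$$
g_T=\sum_{k\in T}(k-\lambda)(t/\beta)^k
$$
converge for $|t|<|\beta|/\eta$. The formal inverse image of a non-trivial linear combination of them has radius exactly $|\beta|$. So their classes are independent.

Every such $\lambda$ therefore yields a module violating (2). All our examples involve a transcendental parameter $\lambda$, and we do not know whether (2) can fail for an operator with coefficients in $\overline{\mathbb Q}[t]$.
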